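\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathrm{D}^{\mathrm{p}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

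\title{\normalsize{\textbf{THE EXISTENCE OF A FULL EXCEPTIONAL COLLECTION\\ IS NOT A DEFORMATION INVARIANT OF COMPLETE VARIETIES}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hu, the fibers of a smooth proper family which have a full exceptional collection form an open subset of the base. We show that this subset need not be closed, and that every open subset of a quasi-projective base occurs, in any characteristic. The fibers of our families are complete rational varieties which are not projective.
\end{abstract}

\section{Introduction}

Dubrovin's conjecture (\cite{Dub98}, \cite{Bay04}) ties the existence of a full exceptional collection on a smooth complex projective variety to the semisimplicity of its quantum cohomology, a property which does not change under deformation. This led Hu \cite{Hu18a} to the expectation that having a full exceptional collection is constant in smooth families. Let $X\rightarrow S$ be a smooth proper morphism with geometrically connected fibers, where $S$ is locally noetherian, and put
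\[
\mathrm{FEC}(X/S)=\{s\in S\mid \Db(X_{\overline{s}})\ \mbox{has a full exceptional collection}\},
\]
where $\overline{s}$ is the spectrum of an algebraic closure of the residue field. By \cite[theorem 1.1]{Hu18a}, applied after a flat quasi-finite base change, this set is open. The expectation is thus that it is also closed.

We show that this fails for smooth proper families. In fact openness is the only restriction.

\begin{theorem}\label{main0}\emph{($=$ theorem \ref{main})}
Let $S$ be a noetherian scheme with an ample invertible sheaf, and assume that $2$ or $3$ is invertible on $S$. For every open subset $U\subset S$ there is a smooth proper morphism of schemes $X\rightarrow S$, whose geometric fibers are rational varieties, such that
\[
\mathrm{FEC}(X/S)=U.
\]
\end{theorem}

The hypotheses hold for every quasi-projective scheme over a field, and for the spectrum of every noetherian local ring. So over any discrete valuation ring there is a smooth proper scheme whose geometric generic fiber has a full exceptional collection and whose geometric special fiber has none. Over an algebraically closed field there are such examples of every relative dimension $\geq 10$ (corollary \ref{dim10}).

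Hu's theorem has been extended by Belmans, Okawa and Ricolfi \cite{BOR}. They prove that arbitrary semiorthogonal decompositions deform, and that over an excellent base they are parametrized by an \'etale algebraic space. They asked whether this space satisfies the existence part of the valuative criterion, and their introduction records a negative answer by Wu. That answer concerns the specialization of a \emph{given} decomposition. For theorem \ref{main0} one has to exclude \emph{all} full exceptional collections on the special fiber. We do this by extending Hu's setting to formal deformations, which are not assumed to be algebraic.

\begin{theorem}\label{alg0}\emph{($=$ theorem \ref{alg})}
Let $X$ be a smooth proper variety with a full exceptional collection over an algebraically closed field $\Bbbk$. Every formal deformation of $X$ over $\Bbbk[[t]]$ is the completion of a smooth quasi-separated algebraic space of finite type over $\Bbbk[[t]]$, and it carries a big line bundle.
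\end{theorem}

The special fiber in our examples can be deformed in two ways. One deformation has no big line bundle, so the special fiber has no full exceptional collection. Along the other one the fibers do have full exceptional collections. These collections do not specialize.

The proof draws on several earlier ideas. Theorem \ref{alg0} is a formal counterpart of the algebraization theorem of To\"en and Vaqui\'e \cite{TV08}, and we prove it by their method, using the moduli of objects \cite{TV07}. The threefold $Y$ of section 3 is a degenerate algebraic form of LeBrun's twistor space over the connected sum of four complex projective planes \cite{LeB91}. Campana \cite{Cam91} and LeBrun and Poon \cite{LP92} discovered that such twistor spaces have small deformations which are not Moishezon. We give an algebraic proof of the version we need, which holds in every characteristic and preserves a given half-anticanonical surface. A category without a full exceptional collection may acquire one when exceptional objects are glued to it; this is known from the example of Bondal and Kuznetsov \cite{Kuz13}. Realizing a prescribed gluing by projective bundles and blow-ups is an idea of Orlov \cite{Orl16}. Our contribution is a family of centers of blow-up which supplies the missing exceptional objects for $t\neq 0$, and which for $t=0$ follows the non-algebraic deformation of $Y$.

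The result has two limitations. No fiber of our families is projective, so we settle neither the specialization problem for projective families \cite[question 1.1]{Hu18b} nor Dubrovin's conjecture. Also, we do not know whether the collections over $U$ can be chosen strong.\\

Section 2 contains the proof of theorem \ref{alg0}. In section 3 we construct $Y$ and its non-algebraic deformation. In section 4 we find blow-ups of varieties over $Y$ which create full exceptional collections. Theorem \ref{main0} is proved in section 5, and section 6 lists some open problems.\\

\noindent\textbf{Notations}\quad
The field $\Bbbk$ is algebraically closed, of any characteristic. A variety is an integral separated scheme of finite type over $\Bbbk$. We write $\Dp$ for the category of perfect complexes. Derived categories carry their standard dg enhancements, and functors between them are derived. In a semiorthogonal decomposition $\langle \mathcal{N}_1,\mathcal{N}_2\rangle$ there are no morphisms from $\mathcal{N}_2$ to $\mathcal{N}_1$. On $\PP(\mathcal{V})$ the sheaf $\cO(1)$ has direct image $\mathcal{V}$. We put $R=\Bbbk[[t]]$, $R_n=R/(t^{n+1})$ and $K=\Bbbk((t))$.

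\section{Formal deformations and full exceptional collections}

Let $X$ be a smooth proper variety of dimension $d$. A \emph{formal deformation} $\mathfrak{X}$ of $X$ is a compatible system of flat $R_n$-schemes $X_n$ with $X_0=X$. A line bundle $\mathfrak{L}$ on $\mathfrak{X}$ is a compatible system of line bundles $L_n$ on $X_n$. The $R$-module $H^0(\mathfrak{X},\mathfrak{L})=\varprojlim H^0(X_n,L_n)$ is complete and torsion free, and its reduction modulo $t$ embeds in $H^0(X,L_0)$. So it is free of finite rank. We denote the rank by $h^0(\mathfrak{X},\mathfrak{L})$.

\begin{definition}
The line bundle $\mathfrak{L}$ is \emph{big} if there is $c>0$ with $h^0(\mathfrak{X},\mathfrak{L}^m)\geq cm^d$ for all $m\gg 0$.
\end{definition}

We recall the moduli of simple objects. Let $A$ be a smooth and proper dg category over $R$, and $B$ a commutative $R$-algebra. A perfect $A\otimes^{\mathbf{L}}_R B$-module is \emph{simple} if, after every base change $B\rightarrow B'$, its negative self-extensions vanish and its endomorphism ring is $B'$.

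\begin{theorem}\label{TV}\emph{\cite[theorem 3.6 and corollary 3.22]{TV07}}
The simple modules form an Artin stack locally of finite presentation over $R$. It is a $\Gm$-gerbe over an algebraic space $\mathsf{M}$ locally of finite presentation over $R$.
\end{theorem}

The space $\mathsf{M}$ is quasi-separated. Indeed, let $F,G$ be simple modules over a noetherian $B$. The functor $\mathrm{Isom}(F,G)$ lies over the open subset of $\Spec B$ where the fiberwise $\Ext^{<0}(F,G)$ vanishes. There it is an open subscheme of the linear scheme $\mathrm{Hom}(F,G)$, which is of finite type.

\begin{lemma}\label{lift}
Suppose that $X$ has a full exceptional collection, and let $\mathfrak{X}$ be a formal deformation. There is a smooth and proper dg category $A$ over $R$, with equivalences
\[
\Dp(X_n\times_{R_n}B)\cong \Dp(A\otimes^{\mathbf{L}}_R B)
\]
for all $n$ and all $R_n$-algebras $B$, compatible with base change.
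\end{lemma}
\begin{proof}
Let $(E_1,\dots,E_r)$ be the collection. The obstruction to lifting a deformation of $E_i$ from $X_n$ to $X_{n+1}$ lies in $\Ext^2_X(E_i,E_i)=0$, see \cite[3.1.1]{Lieb06} or \cite[section 3.1]{Hu18a}. So $E_i$ lifts to an object $\mathcal{E}_i=(E_{i,n})_n$ of the homotopy limit of the dg categories $\Dp(X_n)$. Let $A$ be the full dg subcategory on the objects $\mathcal{E}_i$.

The complexes $\RHom(E_{i,n},E_{j,n})$ are perfect over $R_n$ and compatible with base change. Since $R$ is complete, their homotopy limit $A(i,j)$ is perfect over $R$, and
\[
A(i,j)\otimes_R^{\mathbf{L}}R_n\cong \RHom(E_{i,n},E_{j,n}).
\]
By Nakayama's lemma, $A(i,i)\cong R$ and $A(i,j)\cong 0$ for $i>j$. Over a directed dg category with these properties, a module whose values are perfect over $R$ is perfect, by induction on its support. The category $A^{\mathrm{op}}\otimes^{\mathbf{L}}_R A$ has the same properties for a lexicographic order. Hence the diagonal bimodule is perfect, and $A$ is smooth and proper.

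Let $F\in \mathrm{D}_{\mathrm{qc}}(X_n)$ be right orthogonal to all $E_{i,n}$. Then $F\otimes^{\mathbf{L}}_{R_n}\Bbbk$ is right orthogonal to all $E_i$, so it vanishes. As $R_n$ is a finite extension of copies of $\Bbbk$, we get $F=0$. Thus the $E_{i,n}$ are compact generators. So are their pullbacks to $X_n\times_{R_n}B$, and the equivalences follow by Morita theory.
\end{proof}

\begin{theorem}\label{alg}
Let $X$ be a smooth proper variety with a full exceptional collection. Every formal deformation $\mathfrak{X}$ of $X$ is the $t$-adic completion of a smooth quasi-separated algebraic space of finite type over $R$, and it carries a big line bundle.
\end{theorem}
\begin{proof}
Take $A$ from lemma \ref{lift} and $\mathsf{M}$ from theorem \ref{TV}. Sending a point of $X_n$ to the structure sheaf of its graph defines compatible monomorphisms
\[
X_n\rightarrow \mathsf{M}\times_R R_n.
\]
They are open immersions. Indeed, let $B$ be a noetherian $R_n$-algebra, and $F$ a perfect complex on $X_n\times_{R_n}B$ whose derived fiber at $b\in\Spec B$ is the structure sheaf of a rational point. By properness and Nakayama's lemma, over a neighborhood of $b$ the complex $F$ is a $B$-flat sheaf with finite support and fibers of length one. Hence it is a line bundle on the graph of a section.

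Choose a quasi-compact open subspace $\mathsf{M}^\circ\subset \mathsf{M}$ whose special fiber is exactly $X$. Then $\mathsf{M}^\circ\times_R R_n=X_n$ for all $n$. By the local criterion of flatness, $\mathsf{M}^\circ$ is flat over $R$ along $X$, and hence smooth along $X$. After shrinking, it is smooth over $R$ and connected. This proves the first assertion.

The space $\mathsf{M}^\circ$ is noetherian, regular and connected, so it is integral. Being quasi-separated, it has a dense open subscheme. Its function field has transcendence degree $d$ over $K$. Choose algebraically independent rational functions $g_1,\dots,g_d$, and an effective divisor $D$ which bounds their poles. The divisor $D$ is Cartier by regularity. The monomials of degree $\leq m$ in the $g_i$ give $\binom{m+d}{d}$ sections of $\cO(mD)$ which are linearly independent over $R$.

If a section of $\cO(mD)$ vanishes on every $X_n$, then it vanishes near $X$ by Krull's intersection theorem, and so it is zero. Hence these sections remain independent on $\mathfrak{X}$, and $\cO(D)|_{\mathfrak{X}}$ is big.
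\end{proof}

\section{A threefold with a non-algebraic deformation}

\subsection{The threefold}

The following construction is made over $\mathbb{Z}$. Let $u=(u_0,u_1)$ and $v=(v_0,v_1)$ be homogeneous coordinates on $Q=\PP^1\times\PP^1$. The diagonal $\Delta\subset Q$ has the equation $\delta(u,v)=u_0v_1-u_1v_0$.

Let $\Sigma$ be the smooth toric surface whose fan has the consecutive rays
\[
(-1,0),\ (0,1),\ (1,1),\ (2,1),\ (3,1),\ (4,1),\ (1,0).
\]
Denote by $x,h$ the two coordinate characters. Then $\Sigma$ is obtained from $\PP^1_x\times\A^1_h$ by four blow-ups of torus fixed points. The fiber of $h:\Sigma\rightarrow\A^1$ over $0$ is a reduced chain of five rational curves.

\begin{construction}\label{constr-Y}
Put
\[
\widehat{Y}=\{(u,v,\sigma)\in(\A^2\setminus 0)^2\times\Sigma\mid \delta(u,v)=h(\sigma)\}/\Gm^2,
\]
where $(\lambda,\mu)$ acts by $(u,v,x,h)\mapsto(\lambda u,\mu v,\lambda\mu^3x,\lambda\mu h)$. Let $\pi:\widehat{Y}\rightarrow Q$ be the projection. The map $\delta:(\A^2\setminus 0)^2\rightarrow\A^1$ is smooth. So $\widehat{Y}$ is obtained from a $\PP^1$-bundle over $Q$ by four blow-ups, along curves isomorphic to $\Delta$.

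The first cone of $\Sigma$ has coordinates $h$ and $y=x^{-1}$, and the last one has coordinates $h$ and $y'=xh^{-4}$. The corresponding open subsets of $\widehat{Y}$ are the total spaces of $\cO_Q(-1,-3)$ and $\cO_Q(-3,-1)$. Their zero sections $Q_-$ and $Q_+$ are disjoint and closed in $\widehat{Y}$. The maps
\[
(u,v,y)\mapsto (yu,v),\qquad (u,v,y')\mapsto(u,y'v)
\]
present each of these open subsets as the blow-up of the total space of $\cO_{\PP^1}(-3)^{\oplus 2}$ along its zero section. We glue these two total spaces to $\widehat{Y}\setminus(Q_-\cup Q_+)$. The result is a smooth scheme $Y$ containing two disjoint curves $\Gamma_-,\Gamma_+\cong\PP^1$, and a morphism
\[
\rho:\widehat{Y}\rightarrow Y
\]
which is the blow-up of $\Gamma=\Gamma_-\sqcup\Gamma_+$. Since $\rho$ is proper and surjective and $\widehat{Y}$ is projective, $Y$ is separated and proper.
\end{construction}

By Orlov's formulas for projective bundles and blow-ups \cite{Orl92}, $\widehat{Y}$ has a full exceptional collection over any field.

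We also need $Y$ as a quotient. Let $Y^\circ$ be the open subset of the hypersurface
\begin{equation}\label{hyp}
\delta(u,v)=z_0z_1z_2z_3z_4
\end{equation}
in $\A^9$ which is the union of
\begin{align*}
U_-&=\{v\neq 0,\ z_1z_2z_3z_4\neq 0\},\qquad U_+=\{u\neq 0,\ z_0z_1z_2z_3\neq 0\},\\
U_j&=\{u\neq 0,\ v\neq 0,\ z_i\neq 0\ \mbox{for}\ i\neq j-1,j\},\qquad 1\leq j\leq 4.
\end{align*}
The hypersurface is smooth along $Y^\circ$, because $(u,v)\neq(0,0)$ there. The split torus of rank five
\[
T=\Big\{(\lambda,\mu,\zeta_0,\dots,\zeta_4)\ \Big|\ \prod_j\zeta_j=\lambda\mu,\ \prod_j\zeta_j^{\,j}=\lambda\mu^3\Big\}
\]
acts on $Y^\circ$ by scaling $u,v,z_0,\dots,z_4$.

We claim that $Y^\circ$ is a $T$-torsor over $Y$. The formulas $x=\prod z_j^{\,j}$ and $h=\prod z_j$ give the homogeneous coordinates of the union of the four middle charts of $\Sigma$. So $(U_1\cup\dots\cup U_4)/T=Y\setminus\Gamma$. On $U_-$ we normalize $z_1=\dots=z_4=1$. Then $z_0=\delta(u,v)$, and the remaining group is $\Gm$ with $\lambda=\mu^{-3}$. So $U_-/T$ is the total space of $\cO(-3)^{\oplus2}$, with zero section $\Gamma_-=\{u=0\}$. The normalization means $y=1$, so the gluing agrees with that of construction \ref{constr-Y}. On $U_+$ we normalize $z_0=\dots=z_3=1$, and in the same way we get $\mu=\lambda^{-3}$, $y'=1$ and $\Gamma_+=\{v=0\}$.

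Let $\mathcal{A}$ and $\mathcal{B}$ be the line bundles on $Y$ attached to the characters $\lambda$ and $\mu$. Thus $u_0,u_1$ are sections of $\mathcal{A}$, and $v_0,v_1$ are sections of $\mathcal{B}$. The divisors $D_j=\{z_j=0\}$ are $\PP^1$-bundles over $\Delta$. Two consecutive ones meet transversally along a section, and the others are disjoint.

\subsection{A surface containing both curves}

From now on we invert $2$ or $3$, and accordingly put
\[
\gamma=u_0v_1+u_1v_0\qquad\mbox{or}\qquad \gamma=u_0v_0+u_0v_1+u_1v_1.
\]
In both cases $C=\{\gamma=0\}\subset Q$ is the graph of an automorphism of $\PP^1$, and it meets $\Delta$ transversally. Let
\[
W=\{\gamma(u,v)=0\}\subset Y,\qquad \cO(W)\cong\mathcal{A}\otimes\mathcal{B}\cong\cO(D_0+\dots+D_4).
\]
In $U_\pm/T$ the surface $W$ is a line subbundle of $\cO(-3)^{\oplus 2}$ with quotient $\cO(-2)$. So it contains $\Gamma_\pm$ as a curve of self-intersection $-4$. It follows that $\rho$ identifies the smooth projective surface $\pi^{-1}(C)$ with $W$. We obtain a morphism
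\[
p:W\rightarrow C\cong\PP^1
\]
with sections $\Gamma_-$ and $\Gamma_+$.

For the rest of this section and in section 4 we work over $\Bbbk$. The morphism $p$ has two singular fibers, both chains of type $(-1,-2,-2,-2,-1)$. Contract two curves from each end of each chain. The images of $\Gamma_\pm$ are then disjoint sections of self-intersection $0$ on a ruled surface. So $W$ is obtained from $\PP^1\times\PP^1$ by eight blow-ups of points, and $p$ is induced by a projection.

Denote by $\ell$ the image in $Y$ of a fiber of $\pi$ over $Q\setminus\Delta$. These curves cover a dense subset of $Y$, and they include the smooth fibers of $p$.

\begin{lemma}\label{null}
We have $W\cdot\ell=2$, and $L|_W\cdot K_W=0$ for every line bundle $L$ on $Y$.
\end{lemma}
\begin{proof}
The form $dx/x$ trivializes $\omega_{W/C}(\Gamma_-+\Gamma_+)$, so $-K_W=\Gamma_-+\Gamma_++2\ell$. The group $\Pic Y=\Pic(Y\setminus\Gamma)$ is a quotient of $\Pic\widehat{Y}$, so it is generated by $\mathcal{A}$, $\mathcal{B}$ and the $D_j$. The descriptions of $U_\pm/T$ give the following degrees.
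\[
\begin{array}{c|ccccc}
 &\mathcal{A}&\mathcal{B}&D_0&D_1,D_2,D_3&D_4\\ \hline
\Gamma_-&-3&1&-2&0&0\\
\Gamma_+&1&-3&0&0&-2\\
\ell&1&1&1&0&1
\end{array}
\]
Both assertions follow.
\end{proof}

In particular the effective cycle $\Gamma_-+\Gamma_++2\ell$ is numerically trivial, and $Y$ is not projective.

\begin{lemma}\label{vanishing}
$H^2(Y,T_Y(-W))=0$.
\end{lemma}
\begin{proof}
The torsor $Y^\circ\rightarrow Y$ and the equation (\ref{hyp}) give exact sequences of vector bundles
\begin{gather*}
0\rightarrow\cO_Y^{\oplus5}\rightarrow\mathcal{K}\rightarrow T_Y\rightarrow0,\\
0\rightarrow\mathcal{K}\rightarrow\mathcal{A}^{\oplus2}\oplus\mathcal{B}^{\oplus2}\oplus\bigoplus_{j=0}^4\cO(D_j)\rightarrow\cO(W)\rightarrow0.
\end{gather*}
For $i>0$ we have $H^i(Y,\cO_Y)=H^i(\widehat{Y},\cO_{\widehat{Y}})=0$. Hence $H^{i+1}(\cO(-D))\cong H^i(\cO_D)$ for $i>0$ and every effective divisor $D$. In particular $H^3(\cO(-W))=H^2(\cO_W)=0$. After twisting the two sequences by $\cO(-W)$, it therefore suffices to show that $H^1(\cO_D)=0$ when $D$ is one of
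\[
\{v_0=0\},\qquad \{u_0=0\},\qquad \sum_{i\neq j}D_i .
\]
The lines $v_0=0$ and $u_0=0$ in $Q$ are transversal to $\Delta$, and the charts above show that the first two divisors are smooth rational surfaces. Each connected component of the third is a chain of rational ruled surfaces glued along copies of $\PP^1$. Its $H^1(\cO)$ vanishes by the Mayer--Vietoris sequence.
\end{proof}

\subsection{The deformation}

\begin{proposition}\label{nonalg}
There is a formal deformation $\mathfrak{W}\subset\mathfrak{Y}$ of the pair $W\subset Y$ such that
\[
h^0(\mathfrak{Y},\mathfrak{L}^m)=O(m^2)
\]
for every line bundle $\mathfrak{L}$ on $\mathfrak{Y}$.
\end{proposition}
\begin{proof}
\emph{Step 1: deforming $W$.} The sequences of eight point blow-ups of $\PP^1\times\PP^1$ are parametrized by a smooth irreducible variety, which carries a smooth projective family of surfaces. Over a dense open subset the eight points are distinct and lie on a smooth curve of bidegree $(2,2)$. To see this, choose eight distinct points on such a curve whose sum is not linearly equivalent to $\cO(2,2)$. They impose independent conditions on $|\cO(2,2)|$, so the curve follows them under deformation.

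Choose an $R$-point of the parameter space whose closed point corresponds to $W$ and whose generic point lies in this open subset. It gives a smooth projective $R$-scheme $\mathcal{W}$ with special fiber $W$. The surface $\mathcal{W}_{\overline{K}}$ has a smooth irreducible anticanonical curve $G$. The ruling extends to $\mathcal{W}$, and we still denote its fiber by $\ell$. So $\ell$ is nef and $G\cdot\ell=2$. Put $W_n=\mathcal{W}\times_RR_n$ and $\mathfrak{W}=(W_n)_n$.

\emph{Step 2: deforming $Y$.} This is Horikawa's costability argument \cite{Hor76}. Suppose that $W_n\subset Y_n$ has been constructed. On an affine open subset of $Y$, smoothness gives a lifting of $Y_n$ to $R_{n+1}$ together with an extension of the embedding to $W_{n+1}$. Any two such data are isomorphic, because $T_Y\rightarrow T_Y|_W$ is surjective. Their automorphisms are the sections of $T_Y(-W)$. The obstruction to gluing thus lies in $H^2(Y,T_Y(-W))$, which is zero by lemma \ref{vanishing}. We obtain $\mathfrak{Y}$, containing $\mathfrak{W}$ as a relative Cartier divisor.

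\emph{Step 3: counting sections.} Let $\mathfrak{L}$ be a line bundle on $\mathfrak{Y}$, with reduction $L$, and put $e=L\cdot\ell$. If $e<0$ then $H^0(Y,L)=0$, and so $h^0(\mathfrak{Y},\mathfrak{L})=0$. Suppose that $e\geq0$.

By Grothendieck's existence and comparison theorems, $\mathfrak{L}|_{\mathfrak{W}}$ comes from a line bundle on $\mathcal{W}$ with the same sections. Let $L'$ be its restriction to $\mathcal{W}_{\overline{K}}$. Intersection numbers are constant in the family. So $G^2=K_W^2=0$, $L'\cdot\ell=e$, and $L'\cdot G=0$ by lemma \ref{null}. Hence $L'(-aG)|_G$ has degree zero for every $a$, and its space of sections has dimension at most one. Moreover $L'(-aG)$ has no sections when $2a>e$, since its degree on $\ell$ is negative. Therefore
\[
h^0(\mathfrak{W},\mathfrak{L}|_{\mathfrak{W}})=h^0(\mathcal{W}_{\overline{K}},L')\leq e/2+1.
\]
It follows that $h^0(\mathfrak{Y},\mathfrak{L})\leq h^0(\mathfrak{Y},\mathfrak{L}(-\mathfrak{W}))+e/2+1$. The bundle $\mathfrak{L}(-\mathfrak{W})$ has degree $e-2$ on $\ell$. By induction on $e$,
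\[
h^0(\mathfrak{Y},\mathfrak{L})\leq(e/2+1)^2.
\]
Apply this to the powers of $\mathfrak{L}$.
\end{proof}

\begin{corollary}\label{Y-noFEC}
The category $\Db(Y)$ has no full exceptional collection.
\end{corollary}
\begin{proof}
Combine theorem \ref{alg} and proposition \ref{nonalg}.
\end{proof}

\begin{remark}
The threefold $Y$ is obtained from a $\PP^1$-bundle over $\PP^1\times\PP^1$ by blow-ups and blow-downs along copies of $\PP^1$. So it is a PBB-variety in the sense of \cite[section 7]{Hu18a}, where it is asked whether all such varieties have full exceptional collections.
\end{remark}

\section{Blow-ups which create full exceptional collections}

Blowing up $\Gamma$ gives $Y$ a full exceptional collection, but $\Gamma$ does not survive in $\mathfrak{Y}$. In this section we replace $\Gamma$ by a fourfold lying over $W$ which has the same effect on derived categories.

\subsection{Mutations on a blow-up}

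Let $M$ be a smooth proper variety, and $Z\subset M$ a smooth closed subscheme of pure codimension $c\geq2$. Let $\beta:\widetilde{M}\rightarrow M$ be the blow-up, $j:E\rightarrow\widetilde{M}$ the exceptional divisor, and $\varpi:E\rightarrow Z$ the projection. Put
\[
\Psi_l(G)=j_*\big(\varpi^*G\otimes\cO_E(lE)\big),\qquad \mathcal{Z}_l=\Psi_l(\Db(Z)).
\]
By \cite[theorem 4.3]{Orl92} the functors $\Psi_l$ and $\beta^*$ are fully faithful, and
\begin{equation}\label{orlov}
\Db(\widetilde{M})=\langle\mathcal{Z}_{c-1},\dots,\mathcal{Z}_1,\beta^*\Db(M)\rangle.
\end{equation}
Since $j^!=j^*(\cdot)\otimes\cO_E(E)[-1]$ and $\varpi_*\cO_E=\cO_Z$, we have
\begin{equation}\label{gluing}
\RHom_{\widetilde{M}}(\Psi_1G,\beta^*F)\cong\RHom_Z(G,F|_Z)[-1].
\end{equation}

\begin{lemma}\label{slide}
For an admissible subcategory $\mathcal{N}\subset\Db(M)$ and $1\leq l\leq c-1$, there is an equality of semiorthogonal decompositions
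\[
\langle\mathcal{Z}_l,\ \beta^*\mathcal{N}\otimes\cO((l-1)E)\rangle=\langle\beta^*\mathcal{N}\otimes\cO(lE),\ \mathcal{Z}_l\rangle.
\]
\end{lemma}
\begin{proof}
After twisting by $\cO((1-l)E)$ we may assume that $l=1$. The triangles
\[
\beta^*F\rightarrow\beta^*F\otimes\cO(E)\rightarrow\Psi_1(F|_Z)
\]
show that the two sides generate the same subcategory. The left side is semiorthogonal by (\ref{orlov}). For the right side,
\[
\RHom(\Psi_1G,\beta^*F\otimes\cO(E))\cong\RHom_Z(G,F|_Z\otimes\varpi_*\cO_E(E))[-1]=0.\qedhere
\]
\end{proof}

\subsection{The centers}

\begin{construction}\label{constr-Z}
Let $f\in\Bbbk$, and let $s_\pm$ be the canonical section of $\cO_W(\Gamma_\pm)$. On $W\times\PP^1$, pull back the Euler sequence
\[
0\rightarrow\cO_{\PP^1}(-2)\rightarrow\cO_{\PP^1}(-1)^{\oplus2}\rightarrow\cO\rightarrow0
\]
along $fs_\pm:\cO_W(-\Gamma_\pm)\rightarrow\cO$. This gives an extension of vector bundles
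\begin{equation}\label{V}
0\rightarrow\cO_W\boxtimes\cO(-2)\rightarrow\mathcal{V}_{\pm,f}\rightarrow\cO_W(-\Gamma_\pm)\boxtimes\cO\rightarrow0.
\end{equation}
Put
\[
Z_{\pm,f}=\PP(\mathcal{V}_{\pm,f}),\qquad Z_f=Z_{-,f}\sqcup Z_{+,f}.
\]
Let $q:Z_{\pm,f}\rightarrow W$ be the projection, and $\varphi:Z_f\rightarrow Y$ its composition with the inclusion $W\subset Y$.
\end{construction}

The fourfolds $Z_{\pm,f}$ are smooth and projective, and have full exceptional collections. The fiber of $q$ is the Hirzebruch surface $\mathbb{F}_2$ where $fs_\pm$ vanishes, and $\PP^1\times\PP^1$ elsewhere. For $f=0$ the sequence (\ref{V}) splits, so $Z_{\pm,0}$ depends only on the line bundle $\cO_W(\Gamma_\pm)$ and not on its section.

For $f\neq0$, push (\ref{V}) forward to $W$. The connecting map $\cO_W(-\Gamma_\pm)\rightarrow\cO_W$ is a nonzero multiple of $s_\pm$. Hence
\begin{equation}\label{push}
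q_*\cO_{Z_{\pm,f}}(1)\cong\cO_{\Gamma_\pm}[-1].
\end{equation}

We use the following fact about gluing, see \cite[section 4]{KL15} or \cite[section 3]{Orl16}. A pretriangulated dg category with a semiorthogonal decomposition $\langle\mathcal{N}_1,\mathcal{N}_2\rangle$ is determined up to quasi-equivalence by $\mathcal{N}_1$, $\mathcal{N}_2$ and the quasi-isomorphism class of the bimodule $\RHom(\mathcal{N}_1,\mathcal{N}_2)$.

\begin{proposition}\label{pair}
Let $\psi:M\rightarrow Y$ be a morphism from a smooth proper variety such that $\psi^*$ is fully faithful. Let $f\neq0$, and suppose that $Z=Z_f$ is embedded in $M$ with codimension $c\geq2$ and $\psi|_Z=\varphi$. Then the subcategory
\[
\langle\mathcal{Z}_1,\ \beta^*\psi^*\Db(Y)\rangle\subset\Db(\widetilde{M})
\]
is generated by an exceptional collection.
\end{proposition}
\begin{proof}
Identify $\Gamma_\pm$ with $C$ by means of $p$. Define $\Phi:\Db(\Gamma)\rightarrow\Db(Z)$ on the two components by
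\[
\Db(\Gamma_\pm)\rightarrow\Db(Z_{\pm,f}),\qquad G\mapsto q^*p^*G\otimes\cO(-1)[-1].
\]
The morphism $pq:Z_{\pm,f}\rightarrow C$ is a composition of projective bundles and of blow-ups of points on a surface. By Orlov's formulas, $\Phi$ is fully faithful and
\[
\Db(Z)=\langle\mathcal{R},\Phi(\Db(\Gamma))\rangle,
\]
where $\mathcal{R}$ is generated by an exceptional collection. So it suffices to treat
\[
\mathcal{C}=\langle\Psi_1\Phi(\Db(\Gamma)),\ \beta^*\psi^*\Db(Y)\rangle.
\]

Let $G\in\Db(\Gamma_\pm)$ and $F\in\Db(Y)$. By (\ref{gluing}), the projection formula and (\ref{push}),
\begin{align*}
\RHom(\Psi_1\Phi G,\beta^*\psi^*F)
&\cong\mathbf{R}\Gamma\big(Z_{\pm,f},\ \cO(1)\otimes q^*(p^*G^\vee\otimes F|_W)\big)\\
&\cong\mathbf{R}\Gamma\big(W,\ \cO_{\Gamma_\pm}\otimes p^*G^\vee\otimes F|_W\big)[-1]\\
&\cong\RHom_{\Gamma_\pm}(G,F|_{\Gamma_\pm})[-1].
\end{align*}
These are isomorphisms of dg bimodules in the derived sense: they are built from adjunctions, the projection formula and the single isomorphism (\ref{push}).

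Now apply (\ref{orlov}) and (\ref{gluing}) to the blow-up $\rho:\widehat{Y}\rightarrow Y$, whose center $\Gamma$ has codimension two. They show that $\Db(\widehat{Y})$ is glued from $\Db(\Gamma)$ and $\Db(Y)$ along the same bimodule. Hence $\mathcal{C}\cong\Db(\widehat{Y})$, and this category has a full exceptional collection.
\end{proof}

\begin{definition}
Let $\psi:M\rightarrow Y$ be a morphism from a smooth proper variety such that $\psi^*$ is fully faithful. A \emph{$Y$-block} is a subcategory $L\otimes\psi^*\Db(Y)$, where $L$ is a line bundle on $M$. We say that $M$ has \emph{defect $\leq r$} if $\Db(M)$ has a semiorthogonal decomposition consisting of at most $r$ $Y$-blocks and of components generated by exceptional collections.
\end{definition}

Thus $Y\times\PP^N$ has defect $\leq N+1$, and defect $\leq0$ means that there is a full exceptional collection.

\begin{proposition}\label{defect}
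In the situation of proposition \ref{pair}, if $M$ has defect $\leq r$, then $\widetilde{M}$ has defect $\leq\max(r-c+1,0)$.
\end{proposition}
\begin{proof}
We may assume that the given decomposition of $\Db(M)$ has exactly $r$ $Y$-blocks. Insert it into (\ref{orlov}), and put $e=\min(r,c-1)$.

For $l=1,\dots,e$ in turn, move $\mathcal{Z}_l$ to the right until it stands immediately to the left of the $l$-th $Y$-block, counted from the right. This block, and all the components which $\mathcal{Z}_l$ has to pass, have already been passed by $\mathcal{Z}_1,\dots,\mathcal{Z}_{l-1}$. So they have the form $\beta^*\mathcal{N}\otimes\cO((l-1)E)$, and lemma \ref{slide} applies. A component which is passed gets twisted by $\cO(E)$. This preserves both the $Y$-blocks and the components generated by exceptional collections.

The resulting decomposition contains $e$ pairs of adjacent components
\[
\langle\mathcal{Z}_l,\ \beta^*(L_l\otimes\psi^*\Db(Y))\otimes\cO((l-1)E)\rangle,\qquad 1\leq l\leq e.
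\]
Each pair is the twist of $\langle\mathcal{Z}_1,\beta^*\psi^*\Db(Y)\rangle$ by the line bundle $\beta^*L_l\otimes\cO((l-1)E)$. By proposition \ref{pair} it is generated by an exceptional collection. So are the unused components $\mathcal{Z}_l$, $l>e$. There remain $r-e$ $Y$-blocks.
\end{proof}

\section{The locus of full exceptional collections}

Let $S$ be a noetherian scheme with an ample invertible sheaf, on which $2$ or $3$ is invertible. Then $\Gamma_\pm\subset W\subset Y$ are defined over $S$, and are smooth and proper over it. Let $U\subset S$ be open.

\begin{construction}\label{constr-X}
Choose a line bundle $\Lambda$ on $S$ and sections $f_1,\dots,f_r$ of $\Lambda$ whose common zero set is $S\setminus U$. Perform construction \ref{constr-Z} over $S$, pulling back the Euler sequence along
\[
f_is_\pm:\Lambda^{-1}\otimes\cO_{W_S}(-\Gamma_\pm)\rightarrow\cO.
\]
This gives smooth projective $S$-schemes $Z_{f_i}$ of relative dimension four, and their formation commutes with base change. Take two copies of each:
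\[
Z=\coprod_{i=1}^r\big(Z_{f_i}\sqcup Z_{f_i}\big),\qquad \varphi:Z\rightarrow Y_S.
\]
Choose $N\geq5$ and an $S$-morphism $\iota:Z\rightarrow\PP^N_S$ such that
\begin{enumerate}
\item[(i)] $(\varphi,\iota):Z\rightarrow Y_S\times_S\PP^N_S$ is a closed immersion;
\item[(ii)] $H^1(Z_{\overline{s}},\iota^*\cO(1))=0$ for all $s\in S$.
\end{enumerate}
An embedding by a high power of an ample line bundle on $Z$ has both properties, by Serre vanishing and base change. Finally put
\[
X=\mathrm{Bl}_Z(Y_S\times_S\PP^N_S).
\]
\end{construction}

The center $Z$ is smooth over $S$. Hence $X$ is a smooth proper $S$-scheme, and its geometric fibers are the blow-ups of the fibers. They are rational varieties of dimension $N+3$.

\begin{theorem}\label{main}
For the scheme $X$ of construction \ref{constr-X} we have $\mathrm{FEC}(X/S)=U$.
\end{theorem}
\begin{proof}
Fix $s\in S$ and write $\overline{s}=\Spec\Bbbk$. We denote by $Y$, $W$ and $Z$ the fibers over $\overline{s}$. The center $Z\subset Y\times\PP^N$ has codimension $c=N-1$.

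\emph{The case $s\in U$.} Some $f=f_i(\overline{s})$ is nonzero. The components of $Z$ are disjoint, so we can blow them up in any order. The variety $Y\times\PP^N$ has defect $\leq N+1$. By proposition \ref{defect}, its blow-up along the first copy of $Z_f$ has defect $\leq(N+1)-(N-2)=3$. Since $N-2\geq3$, the further blow-up along the second copy of $Z_f$ has defect $\leq0$. So it has a full exceptional collection. The remaining centers have full exceptional collections as well. By (\ref{orlov}), so does $X_{\overline{s}}$.

\emph{The case $s\notin U$.} Now every component of $Z$ is one of the split bundles
\begin{equation}\label{split}
\PP\big(\cO_W\boxtimes\cO(-2)\ \oplus\ \cO_W(-\Gamma_\pm)\boxtimes\cO\big)\rightarrow W\times\PP^1.
\end{equation}
Let $\mathfrak{W}\subset\mathfrak{Y}$ be the deformation of proposition \ref{nonalg}. Since $H^2(W,\cO_W)=0$, the line bundles $\cO_W(-\Gamma_\pm)$ lift to $\mathfrak{W}$. Using these lifts in (\ref{split}), we obtain compatible smooth $R_n$-schemes $Z_n$ deforming $Z$, with morphisms $\varphi_n:Z_n\rightarrow W_n\subset Y_n$.

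The line bundle $\iota^*\cO(1)$ lifts to all $Z_n$, because $H^2(Z,\cO_Z)=0$. By (ii), the $N+1$ sections which define $\iota$ lift too. We obtain compatible morphisms
\[
Z_n\rightarrow Y_n\times\PP^N,
\]
and they are closed immersions by (i) and Nakayama's lemma. Their blow-ups $\beta:X_n\rightarrow Y_n\times\PP^N$ form a formal deformation $\mathfrak{X}$ of $X_{\overline{s}}$.

We claim that $\mathfrak{X}$ has no big line bundle. The group $\Pic X_{\overline{s}}$ is generated by $\Pic Y$, by $\cO_{\PP^N}(1)$ and by the exceptional divisors. Every line bundle on $Y$ lifts to $\mathfrak{Y}$, since $H^2(Y,\cO_Y)=0$. A line bundle on $\mathfrak{X}$ is determined by its reduction, since $H^1(X_{\overline{s}},\cO)=0$. So every line bundle $\mathfrak{M}$ on $\mathfrak{X}$ has the form
\[
\mathfrak{M}\cong\beta^*(\mathfrak{L}\boxtimes\cO(a))\otimes\cO(\mathfrak{E}),
\]
where $\mathfrak{L}$ is a line bundle on $\mathfrak{Y}$, $a\in\mathbb{Z}$, and $\mathfrak{E}$ is an integral combination of the exceptional divisors.

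A section of $\mathfrak{M}^m$ on $X_n$ is determined by its restriction to $(Y_n\times\PP^N)\setminus Z_n$. This restriction extends uniquely to a section of $\mathfrak{L}^m\boxtimes\cO(am)$ on $Y_n\times\PP^N$, because that scheme is Cohen--Macaulay and $c\geq2$. Passing to the limit gives an injection
\[
H^0(\mathfrak{X},\mathfrak{M}^m)\hookrightarrow H^0(\mathfrak{Y},\mathfrak{L}^m)\otimes_\Bbbk H^0(\PP^N,\cO(am)).
\]
By proposition \ref{nonalg}, $h^0(\mathfrak{X},\mathfrak{M}^m)=O(m^{N+2})$. As $\dim X_{\overline{s}}=N+3$, the claim follows. By theorem \ref{alg}, $X_{\overline{s}}$ has no full exceptional collection.
\end{proof}

\begin{corollary}\label{dim10}
For every $d\geq10$ there are an open neighborhood $S$ of $0$ in $\A^1_\Bbbk$ and a smooth proper family $X\rightarrow S$ of rational varieties of dimension $d$, such that $\mathrm{FEC}(X/S)=S\setminus\{0\}$.
\end{corollary}
\begin{proof}
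Start with $S=\A^1$, $r=1$ and $f_1$ the coordinate. We show that, after shrinking $S$, one can take $N=d-3\geq7$ in construction \ref{constr-X}. Embed $Z$ in some $\PP^{N'}_S$, with $N'>N$, so that (ii) holds.

Over $0$ the nonempty fibers of $\varphi$ are smooth surfaces, parametrized by the surface $W$. Their subschemes of length two form a proper family of dimension six. The lines spanned by these subschemes sweep out a closed subset of $\PP^{N'}$ of dimension at most seven, which contains the fiber of $Z$ over $0$. A general linear subspace of codimension $N+1\geq8$ misses this subset. Let $\iota$ be the projection from such a subspace. Then $(\varphi,\iota)$ is defined, and is a closed immersion, over $0$. By properness the same holds over a neighborhood of $0$. Condition (ii) is unchanged.
\end{proof}

\begin{remark}
For a general point $b\in\PP^N$ the threefold $Y\times\{b\}$ is disjoint from the center. So every geometric fiber of $X$ contains a copy of $Y$, and is not projective. This includes the fibers which have a full exceptional collection.
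\end{remark}

\section{Open problems}

\begin{enumerate}
\item Our obstruction says nothing about a projective variety with $H^2(\cO)=0$, because an ample line bundle then lifts to a big one on every formal deformation. So the following question of Hu \cite{Hu18b} is not answered here. A negative answer over $\mathbb{C}$ would contradict Dubrovin's conjecture.
\begin{question}
Is $\mathrm{FEC}(X/S)$ closed when $X\rightarrow S$ is smooth and projective?
\end{question}
We also do not know the answer for smooth proper families whose generic fiber is projective.

\item Hu's theorem holds for strong full exceptional collections too. The fibers of construction \ref{constr-X} outside $U$ have none.
\begin{question}
Can theorem \ref{main0} be achieved with strong full exceptional collections over $U$?
\end{question}

\item The bound in corollary \ref{dim10} comes from a general projection and is unlikely to be sharp.
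\begin{question}
Is there a smooth proper family of threefolds for which $\mathrm{FEC}(X/S)$ is not closed?
\end{question}
\end{enumerate}

\end{document}
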